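# Decay of correlations for summable variations from a one-step inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the theorem of Bressaud, Fernández and Galves on decay of correlations for normalized potentials of summable variations. The proof applies one elementary inequality repeatedly and needs neither a coupling nor a stochastic domination lemma. It also gives an explicit constant that remains valid without summability. The companion theorem for non-normalized potentials is false as printed. We give a counterexample and prove a corrected version by the same method.

## 1. The theorem and its background

Let $A$ be a finite alphabet and $X=A^{\{\dots,-2,-1\}}$. The shift $T$ deletes the last symbol, and $xa$ denotes $x$ with the symbol $a$ appended. Write $x\overset{k}{=}y$ if the last $k$ symbols of $x$ and $y$ agree. For continuous $h:X\to\mathbb R$ and $k\ge0$, put
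$$\operatorname{var}_k h=\sup\{|h(x)-h(y)|:x\overset{k}{=}y\}.$$
In particular, $\operatorname{var}_0h=\sup h-\inf h$.

Fix a continuous potential $\phi$ and put $v_k=\operatorname{var}_k\phi$. Let $\|g\|_\phi$ be the least constant such that $\operatorname{var}_kg\le\|g\|_\phi v_k$ for all $k\ge0$. Let $V_\phi$ be the space of continuous $g$ for which such a constant exists.

Until Section 4, $\phi$ is *normalized*: the numbers $p(a|x)=e^{\phi(xa)}$ sum to $1$ over $a\in A$. The transfer operator is
$$Lh(x)=\sum_{a\in A}p(a|x)\,h(xa).$$
A $T$-invariant probability measure $\mu$ is *compatible* with $\phi$ if the conditional law of $x_{-1}$ given $Tx$ is $p(\cdot|Tx)$. Under summable variations there is exactly one such measure; we recover this in Section 3. Write
$$\operatorname{Cor}_n(f,g)=\int (f\circ T^n)\,g\,d\mu-\int f\,d\mu\int g\,d\mu .$$

Given numbers $t_k\ge0$, put $\gamma_k=1-e^{-t_k}$. Let $(S_n)$ be the Markov chain on $\{0,1,2,\dots\}$ with $S_0=0$ that moves from $k$ to $k+1$ with probability $1-\gamma_k$, and from $k$ to $0$ with probability $\gamma_k$. Set
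$$\gamma_n^*=\mathbb P(S_n=0),\qquad K=\exp\sum_{k\ge0}t_k .$$

**Theorem 1** (Bressaud–Fernández–Galves [2, Theorem 1]). *Let $\phi$ be normalized with summable variations, and let $\mu$ be compatible with $\phi$. Take $t_k=v_k$, or more generally any summable sequence with $t_k\ge v_{k+1}$. Then for all $f\in L^1(\mu)$, $g\in V_\phi$ and $n\ge0$,*
$$|\operatorname{Cor}_n(f,g)|\;\le\;\|f\|_1\|g\|_\phi\sum_{k=0}^n v_k\,\gamma^*_{n-k}\;\le\;(v_0+K)\,\|f\|_1\|g\|_\phi\,\gamma_n^* .\tag{1}$$

The statement in [2] uses $t_k=v_k$, while its proof uses $t_k=v_{k+1}$. The formulation above covers both.

### Previous work

The proof in [2] constructs two processes with different pasts and couples them maximally at each step. The length of their current run of agreements is not a Markov chain, so a separate lemma shows that it stochastically dominates $S_n$. Later treatments follow this route. Truquet [12] uses maximal coupling under a total variation hypothesis. Johansson, Öberg and Pollicott [8] and Gallesco and Takahashi [7] use block couplings and domination to reach non-summable variations. Comets, Fernández and Ferrari [3] give a related regenerative construction.

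Other approaches use projective metrics [10], conditional expectations [11], weak Doeblin–Fortet conditions [4] or optimal transport [9]. To my knowledge they do not give (1). For $v_k=O(k^{-\alpha})$, the results of [9, 11] for general potentials give at best the exponent $\alpha-1$, whereas (1) gives $\alpha$ for normalized ones. The work closest in spirit to ours is that of Fernández and Maillard [6]. They iterate linear inequalities for single-site oscillations and obtain decay under a Dobrushin smallness condition.

### What is new

The main contribution is the proof in Section 2, which I have not found in the literature. It rests on one observation: *the sequence of variations of $Lh$ is at most the transition matrix of $(S_n)$ applied to the sequence of variations of $h$.*

This is an inequality of Doeblin–Fortet type [5]. We prove it by Doeblin's classical device of removing a common part from two probability vectors, which also underlies maximal coupling. Because we take a supremum after every step, the inequality can be iterated directly. The processes with given pasts, their coupling, the agreement process and the domination lemma all become unnecessary. The chain $(S_n)$ and the use of its renewal equation come from [2].

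Section 3 shows that the final bound in (1) holds with the constant $1+v_0$, even without summability. Section 4 corrects and proves [2, Theorem 2]. Neither section is needed for the proof of (1).

## 2. Proof of Theorem 1

**Step 1: the one-step inequality.** For every continuous $h$ and every $k\ge0$,
$$\boxed{\ \operatorname{var}_k(Lh)\;\le\;(1-\gamma_k)\operatorname{var}_{k+1}h+\gamma_k\operatorname{var}_0h.\ }\tag{2}$$

To see this, let $x\overset{k}{=}y$ and put $q(a)=e^{-t_k}p(a|y)$. Since $xa\overset{k+1}{=}ya$ and $t_k\ge v_{k+1}$, both $p(a|x)$ and $p(a|y)$ are at least $q(a)$. Also $\sum_a q(a)=1-\gamma_k$. Hence
$$Lh(x)\le\sum_a q(a)h(xa)+\gamma_k\sup h,\qquad Lh(y)\ge\sum_a q(a)h(ya)+\gamma_k\inf h .$$
Subtracting gives (2).

**Step 2: iteration.** The right side of (2) is the mean of the function $i\mapsto\operatorname{var}_ih$ after one step of the chain from $k$. Averaging over the law of $S_j$ gives
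$$\mathbb E\operatorname{var}_{S_j}(Lh)\le\mathbb E\operatorname{var}_{S_{j+1}}h .$$
Applying this $n$ times,
$$\operatorname{var}_0(L^ng)\le\mathbb E\operatorname{var}_{S_1}(L^{n-1}g)\le\dots\le\mathbb E\operatorname{var}_{S_n}g.\tag{3}$$
We have $S_n\le n$, and $S_n=k$ forces $S_{n-k}=0$. So the last term in (3) is at most $\|g\|_\phi\sum_{k=0}^nv_k\gamma^*_{n-k}$.

**Step 3: correlations.** Compatibility says that the conditional expectation of $h$ given $Tx$ is $Lh(Tx)$. With invariance, this gives $\int(f\circ T)\,h\,d\mu=\int f\,Lh\,d\mu$. Therefore
$$|\operatorname{Cor}_n(f,g)|=\Bigl|\int f\,\Bigl(L^ng-\int L^ng\,d\mu\Bigr)d\mu\Bigr|\le\|f\|_1\operatorname{var}_0(L^ng).\tag{4}$$
Together with Step 2, this proves the first inequality in (1).

**Step 4: the constant.** The chain first returns to $0$ at time $k\ge1$ with probability
$$F_k=\gamma_{k-1}\prod_{j<k-1}(1-\gamma_j)=(e^{t_{k-1}}-1)\,e^{-(t_0+\dots+t_{k-1})}\ge\frac{t_{k-1}}K\ge\frac{v_k}K .$$
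Decomposing according to the first return gives, for $n\ge1$,
$$\gamma_n^*=\sum_{k=1}^nF_k\gamma^*_{n-k}\ge\frac1K\sum_{k=1}^nv_k\gamma^*_{n-k}.\tag{5}$$
Multiply by $K$ and add $v_0\gamma_n^*$ to obtain the second inequality in (1). For $n=0$ that inequality is trivial. ∎

## 3. Consequences

Steps 1–3 use neither summability nor monotonicity of $(t_k)$. If only the final bound in (1) is wanted, Step 4 can be replaced by a shorter computation with a better constant.

**Proposition 2.** *Let $\phi$ be continuous and normalized, let $\mu$ be compatible with $\phi$, and let $t_k\ge v_{k+1}$. Then for all $f\in L^1(\mu)$, $g\in V_\phi$ and $n\ge0$,*
$$|\operatorname{Cor}_n(f,g)|\le(1+v_0)\,\|f\|_1\|g\|_\phi\,\gamma_n^* .$$

*Proof.* We have $(1-\gamma_k)v_{k+1}\le t_ke^{-t_k}\le\gamma_k$. For $n\ge1$, conditioning on $S_{n-1}$ therefore gives
$$\mathbb E\,v_{S_n}\le(1+v_0)\,\mathbb E\,\gamma_{S_{n-1}}=(1+v_0)\gamma_n^* .$$
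For $n=0$ we have $\mathbb E\,v_{S_0}=v_0\gamma_0^*$. Now apply (3) and (4). ∎

For completeness we also derive the known rates and the uniqueness of $\mu$.

**Rates** (cf. [2, Proposition 2]). Suppose $\sum t_k<\infty$. Then $\theta:=\sum_kF_k=1-1/K<1$, and $F_k\le t_{k-1}$. Iterating the identity in (5) gives, for $n\ge1$,
$$\gamma_n^*=\sum_{j\ge1}\ \sum_{k_1+\dots+k_j=n}F_{k_1}\cdots F_{k_j}.\tag{6}$$

* *Summable decay.* Summing (6) and including $\gamma_0^*=1$ gives $\sum_{n\ge0}\gamma_n^*=\sum_{j\ge0}\theta^j=K$.

* *Exponential decay.* If $t_k$ decays exponentially, then $\sum_k F_ks^k\le1$ for some $s>1$. Induction using (5) gives $\gamma_n^*\le s^{-n}$.

* *Polynomial decay.* If $t_k=O(k^{-\alpha})$ with $\alpha>1$, then $F_k\le Bk^{-\alpha}$ for some $B$. Each term of (6) has an index $k_i\ge n/j$. For each of the $j$ choices of $i$, bound that factor by $B(j/n)^\alpha$ and sum freely over the other indices. This gives
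$$\gamma_n^*\le Bn^{-\alpha}\sum_{j\ge1}j^{\alpha+1}\theta^{j-1}=O(n^{-\alpha}).$$

**Existence and uniqueness of $\mu$** (cf. [1, 5]). Suppose $\gamma_n^*\to0$, as happens in the summable case. Then $\mathbb P(S_n=k)\le\gamma^*_{n-k}\to0$ for each $k$. By (3), $\operatorname{var}_0(L^ng)\to0$ for every continuous $g$.

The intervals $[\inf L^ng,\sup L^ng]$ are nested, so $L^ng$ converges uniformly to a constant $\mu(g)$. This defines a probability measure, and it is the only one with $\mu(Lh)=\mu(h)$ for all continuous $h$. Every compatible measure has this property, which gives uniqueness.

For existence, take $h=(f\circ T)\mathbf 1_{\{x_{-1}=a\}}$ with $f$ continuous. Then $\mu(h)=\int f\,p(a|\cdot)\,d\mu$. Summing over $a$ shows that $\mu$ is invariant, and the identity for each $a$ is then compatibility.

## 4. Non-normalized potentials

Now let $\phi$ be any potential with summable variations. We use the same starting point as [2], a theorem of Walters [13]: there are $\lambda>0$ and a continuous function $u$ such that
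$$\psi=\phi+u-u\circ T-\log\lambda$$
is normalized, and the unique equilibrium state $\mu$ of $\phi$ is compatible with $\psi$. This result identifies the measure, and we take no estimate from it.

In this section $L$ and $p$ belong to $\psi$, while $v_k=\operatorname{var}_k\phi$ as before. Put $r_k=\sum_{j>k}v_j$.

### The printed statement needs a correction

Theorem 2 of [2] takes an increasing subadditive sequence $(n_m)$ for which $t_m=3\sum_{k\ge n_m}v_k$ is summable. It asserts that
$$|\operatorname{Cor}_m(f,g)|\le\|f\|_1\|g\|_\phi\sum_{k=0}^mv_{n_k}\gamma^*_{m-k}\le C\,\|f\|_1\|g\|_\phi\,\gamma_m^* .\tag{7}$$

For a counterexample, take $A=\{-1,1\}$, $\varepsilon=10^{-3}$ and
$$\phi(x)=\log\frac{1+\varepsilon x_{-1}x_{-3}}2,\qquad f(x)=g(x)=x_{-1}.$$
This potential is normalized. It has $0<v_0=v_1=v_2<0.0021$ and $v_k=0$ for $k\ge3$, and $g\in V_\phi$. Since $L^2g=\varepsilon g$, we get $\int g\,d\mu=0$ and $\operatorname{Cor}_{2j}(f,g)=10^{-3j}$.

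Choose $n_m=3m$. Then $t_0<0.02$ and $t_m=0$ for $m\ge1$. Hence $\gamma^*_{2j}=\gamma_0^{2j}\le(4\cdot10^{-4})^j$, and (7) fails for every $C$.

Two changes are needed. The index $m$ counts blocks, so the time on the left of (7) must be rescaled. Also, the last step of the proof in [2] uses $v_{n_{m+k}-n_m}\le v_{n_k}$, which follows from *super*additivity. With these changes the theorem holds, and the factor $3$ improves to $2$.

**Theorem 3.** *Let $0=N_0<N_1<\cdots$ be integers with $N_{j+k}\ge N_j+N_k$. Let $(t_k)$ be summable with $t_k\ge2r_{N_k}$. Then for all $f\in L^1(\mu)$, $g\in V_\phi$, $m\ge0$ and $n\ge N_m$,*
$$|\operatorname{Cor}_n(f,g)|\le\|f\|_1\|g\|_\phi\sum_{k=0}^mv_{N_k}\gamma^*_{m-k}\le(v_0+K)\,\|f\|_1\|g\|_\phi\,\gamma_m^* .$$

*Proof.* Normalization of $\psi$ means that $\lambda e^{u(x)}=\sum_ae^{\phi(xa)+u(xa)}$. Hence $\operatorname{var}_ku\le v_{k+1}+\operatorname{var}_{k+1}u$. Iterating and using the continuity of $u$ gives $\operatorname{var}_ku\le r_k$.

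For $b\ge1$ we have $L^bh(x)=\sum_{w\in A^b}p(w|x)h(xw)$, where the probability vector $p(\cdot|x)$ on $A^b$ is given by
$$\log p(w|x)=\sum_{i=1}^b\phi(xw_1\cdots w_i)+u(xw)-u(x)-b\log\lambda .$$
If $x\overset{\ell}{=}y$, replacing $x$ by $y$ changes this expression by at most
$$(r_\ell-r_{\ell+b})+r_{\ell+b}+r_\ell=2r_\ell .$$
Take $\ell=N_k$ and $b=N_{k+1}-N_k$. (Letting the block length depend on the state $k$ is a device also used in [8].) Step 1, with words in place of letters, gives
$$\operatorname{var}_{N_k}(L^{N_{k+1}-N_k}h)\le(1-\gamma_k)\operatorname{var}_{N_{k+1}}h+\gamma_k\operatorname{var}_0h.\tag{8}$$

Put $D(k,m)=\operatorname{var}_{N_k}(L^{N_{k+m}-N_k}g)$, and apply (8) to $h=L^{N_{k+1+m}-N_{k+1}}g$. This exponent is at least $N_m$, and $L$ does not increase $\operatorname{var}_0$. So $\operatorname{var}_0h\le D(0,m)$, and
$$D(k,m+1)\le(1-\gamma_k)D(k+1,m)+\gamma_kD(0,m).$$
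As in Step 2, $\mathbb E\,D(S_j,m-j)$ is nondecreasing in $j$ for $0\le j\le m$. Thus for $n\ge N_m$,
$$\operatorname{var}_0(L^ng)\le D(0,m)\le\mathbb E\,D(S_m,0)\le\|g\|_\phi\sum_{k=0}^mv_{N_k}\gamma^*_{m-k}.$$
The first inequality of the theorem follows from (4). The second follows from Step 4, because $v_{N_k}\le r_{N_{k-1}}\le t_{k-1}$ for $k\ge1$. ∎

**Remarks.**

1. Theorem 3 applies to every potential with summable variations. It suffices to choose $N_{k+1}\ge2N_k$ and $r_{N_k}\le2^{-k}$ for $k\ge1$.

2. Suppose $(n_m)$ is subadditive as in [2], with $0=n_0<n_1<\cdots$. Then $n_m\le mn_1$. Taking $N_m=mn_1$ shows that the two bounds in (7) hold for $\operatorname{Cor}_n$ whenever $n\ge mn_1$. (Step 4 applies because $v_{n_k}\le t_{k-1}$.) For $n_m=m$ this is the printed statement.

3. If $v_k=O(k^{-\alpha})$ with $\alpha>1$, take $N_k=k^d$ for an integer $d>1/(\alpha-1)$, and $t_k=2r_{N_k}$. Section 3 gives $\gamma_m^*=O(m^{-d(\alpha-1)})$. With $m=\lfloor n^{1/d}\rfloor$ we recover the known rate $\operatorname{Cor}_n(f,g)=O(n^{1-\alpha})$ for general potentials (see [9]).
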